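# On the Causality of the Equation of State in Relativistic Quantum Field Theory

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

### 1.1 The Causality Bound on the Equation of State

The pressure $p$ and energy density $\varepsilon$ of relativistic matter are commonly required to satisfy

$$0\le\Big(\frac{\partial p}{\partial\varepsilon}\Big)_{\rm adiabatic}\le 1,\qquad p\le\varepsilon. \tag{1.1}$$

The derivative is the squared speed of sound. These bounds, discussed by Zel'dovich [Ze62], enter the upper limit on neutron star masses [RR74] and present-day constraints on dense matter [KK22]. However, $p$ and $\varepsilon$ are static quantities, and it is not evident that local commutativity restricts them. Classical Lorentz invariant models violating (1.1) were put forward in [BR68].

The most common argument for (1.1) passes through dynamics. Microcausality excludes superluminal sound poles in retarded functions [HSSW23, Ga23, CMM26]. To infer (1.1), one must know that such a pole exists and has the thermodynamic velocity. In this way Delacrétaz, Fitzpatrick, Katz and Walters [DFKW22] obtained a thermodynamic $c$-theorem in two dimensions: entropy density divided by temperature is increasing, provided hydrodynamics emerges. A related monotonicity property was considered earlier in [CF93, Za97]. For clustering states of spin chains, linearized hydrodynamics with bounded velocities was derived by Doyon [Do22].

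A different argument deduces causality from thermodynamic stability in all Lorentz frames [HL83, GAH22]. It postulates that entropy is the flux of a vector current, although entropy is not the expectation value of a local field. Partition functions and entropy densities have been introduced in algebraic quantum field theory [BW86, BJ89, Na94], but to our knowledge their Lorentz covariance has not been established.

In the present work we prove this covariance, and with it (1.1), for every theory with the split property for wedges. The pressure is defined by Gibbs' variational principle for states which agree with the vacuum to the left of one wall and to the right of another. The main step is an exact identity in finite volume: *the partition function does not change if one wall is displaced in time*. No hydrodynamics, stress tensor, thermal clustering or differentiability is assumed. The result holds at all temperatures and chemical potentials at which the pressure is finite, including phase transitions.

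The split property for wedges is a property of massive theories with one non-compact space dimension. Higher dimensions are treated by taking the transverse directions periodic and letting the periods grow. Massless theories are not covered by the general theorem. By a separate argument, we prove (1.1) unconditionally for all $P(\varphi)_2$ models, including critical ones.

### 1.2 Overview of this Paper

Section 2 introduces the assumptions and the pressure. Its Lorentz invariance is proved in section 3, and the causality bound follows in section 4. In section 5 we show that, under standard nuclearity conditions, the thermodynamic limit exists and is finite. The $P(\varphi)_2$ models are treated in section 6, and section 7 contains our conclusions. In the appendix we verify that our definition gives the usual pressure for the free Dirac field.

## 2. Localized States and their Partition Function

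We write $x\cdot y=x^0y^0-x^1y^1$ on $\mathbb R^2$. The open forward cone is $V_+$, and $W_R=\{x:x^1>|x^0|\}$ is the right wedge. Density matrices are identified with the states they define, and $S(\rho)=-{\rm Tr}\rho\log\rho$.

### 2.1 Assumptions

We use the description of a theory by a single wedge algebra [Bo92, BL04, Le06].

**Definition 2.1.** A *split wedge algebra* consists of a von Neumann algebra $\mathcal M$ on a separable Hilbert space $\mathcal H$, a strongly continuous unitary representation $U(x)=e^{iP\cdot x}$ of $\mathbb R^2$, a unit vector $\Omega$, and a finite (possibly empty) family $Q$ of commuting charges with integer spectrum, subject to the following conditions.

a) The spectrum of $P$ lies in $\overline{V_+}$. The vector $\Omega$ is $U$-invariant, and cyclic and separating for $\mathcal M$.

b) $\mathcal M(x):=U(x)\mathcal MU(x)^*\subset\mathcal M$ for $x\in\overline{W_R}$.

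c) The unitaries $e^{i\theta\cdot Q}$ commute with $U$, fix $\Omega$ and normalize $\mathcal M$.

d) For some $d_0>0$ there is a type I factor $\mathcal N$ with $\mathcal M(d_0)\subset\mathcal N\subset\mathcal M$.

Here and below, a real number $d$ used as a translation means $(0,d)$. We put $A(x)=U(x)AU(x)^*$ and $\omega=\langle\Omega,\cdot\,\Omega\rangle$.

One should think of $\mathcal M$ as generated by the fields in $W_R$, so that $\mathcal M'$ belongs to the left wedge. Fermi fields are allowed, since the Klein transformation is invisible in even states.

Condition d) is expected for massive theories with reasonable phase space properties [Mü98]. It is known for the massive free field [BL04]. It also holds, for large $d_0$, in the models with a regular scalar factorizing S-matrix satisfying $S(0)=-1$, such as the sinh-Gordon model ([Le06], with the correction in [AL17]).

By Borchers' theorem [Bo92], the modular operator $\Delta$ of $(\mathcal M,\Omega)$ satisfies

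$$\Delta^{it}U(x)\Delta^{-it}=U(\Lambda(-2\pi t)x), \tag{2.1}$$

where $\Lambda$ denotes the boosts. By c), $\Delta^{it}$ commutes with $Q$.

### 2.2 Definition of the Pressure

The following notion is a variant of strict localization [Kn61, Li63], in which the two outer wedges are tested separately.

**Definition 2.2.** For $x\in W_R$, let $\mathcal K(x)$ be the set of density matrices $\rho$ which commute with $Q$, have finite $\rho(P^0)$ and $\rho(|Q|)$, and satisfy

$$\rho|_{\mathcal M'}=\omega|_{\mathcal M'},\qquad \rho|_{\mathcal M(x)}=\omega|_{\mathcal M(x)}.$$

For $\beta\in V_+$ and a real vector $\alpha$, put

$$G(x,\beta,\alpha)=\sup_{\rho\in\mathcal K(x)}\big[S(\rho)-\rho(\beta\cdot P)+\alpha\cdot\rho(Q)\big]\in[0,\infty].$$

This is Gibbs' variational formula for the logarithm of the grand canonical partition function, with walls at the points $0$ and $x$. Gauge invariance of $\rho$ is no restriction, because averaging over the gauge group does not lower the entropy.

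For a box at rest we write $g(L,T,\mu)=G\big((0,L),(1/T,0),\mu/T\big)$ and define the *pressure*

$$p(T,\mu)=\limsup_{L\to\infty}\frac TL\,g(L,T,\mu). \tag{2.2}$$

It is convex in $(T,\mu)$ and non-decreasing in $T$, since $Tg$ has these properties. Throughout, $(\beta,\alpha)$ and $(T,\mu)$ are related by

$$T=(\beta\cdot\beta)^{-1/2},\qquad\mu=T\alpha .$$

## 3. Lorentz Invariance of the Pressure

A boost which brings the gas to rest destroys the simultaneity of the two walls. We therefore need to move one wall in time. This is first done approximately, by a duality argument, and then exactly, by compactness.

### 3.1 A Compactness Property of Split Wedge Algebras

The following lemma is related to the compactness properties of split inclusions found in [BDL90].

**Lemma 3.1.** *Let $x\in W_R$, and let $\sigma_n$ be density matrices with $\sup_n\sigma_n(P^0)<\infty$. Assume that their restrictions to $\mathcal M'$ and to $\mathcal M(x)$ converge in norm to those of $\omega$. Then a subsequence converges in trace norm.*

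*Proof.* Consider the type I factors $\mathcal N_L=\mathcal N(-d_0)'\subset\mathcal M'$ and $\mathcal N_R=\mathcal N(x)\subset\mathcal M(x)$. Given $\delta>0$, choose finite projections $E_L\in\mathcal N_L$ and $E_R\in\mathcal N_R$ with vacuum expectation larger than $1-\delta$. Then $E=E_LE_R$ is a projection, and $\sigma_n(1-E)<2\delta$ for large $n$.

We claim that $e^{-P^0}E$ is compact. For $y$ in the open set $O=W_R+x+(0,2d_0)$ we have $\mathcal N_L(y)'\subset\mathcal N_R$. Hence $\mathcal H=\mathcal H_1\otimes\mathcal H_2\otimes\mathcal H_3$ with

$$\mathcal N_L(y)=B(\mathcal H_1\otimes\mathcal H_2)\otimes1,\qquad\mathcal N_R=1\otimes B(\mathcal H_2\otimes\mathcal H_3).$$

The product of a minimal projection from each of these factors is compact. Indeed, it has finite rank if the two defining vectors are finite sums of elementary tensors, and it depends norm continuously on these vectors. Thus

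$$EU(y)E=E\,E_RE_L(y)\,U(y)E$$

is compact for $y\in O$.

Let $\Psi_k\in E\mathcal H$ converge weakly to zero, and let $\nu$ be a vague limit point of their spectral measures with respect to $P$. For $f\in C_0^\infty(O)$, dominated convergence gives $\int f(y)\langle\Psi_k,U(y)\Psi_k\rangle\,dy\to0$. So the Fourier transform of $\nu$ vanishes on $O$. It is the boundary value of a function analytic in the forward tube, hence $\nu=0$. This implies $\|e^{-P^0}\Psi_k\|\to0$ and proves the claim.

Now let $\Pi$ be a spectral projection of $P^0$ for a bounded interval, so large that $\sigma_n(1-\Pi)<\delta$ for all $n$. The operator $C=\Pi E$ is compact, so the $C\sigma_nC^*$ form a relatively compact set in trace norm. For large $n$, the Hilbert–Schmidt norm of $(1-C)\sigma_n^{1/2}$ is less than $3\sqrt\delta$, and therefore $\|\sigma_n-C\sigma_nC^*\|_1\le6\sqrt\delta$. As $\delta$ was arbitrary, the sequence is totally bounded. $\square$

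### 3.2 Translating a Wall in Time

Fix $\beta\in V_+$, put $H=\beta\cdot P$, and let $x$ and $x'=x+t\beta$ both lie in $W_R$. The operators $H$ and $P^0$ are bounded by multiples of each other. The next lemma is the familiar locality of the interaction picture [Gu66].

**Lemma 3.2.** *For $A=A^*\in\mathcal M'$, the unitary $V=e^{it(H+A)}$ satisfies $V^*B(x')V=B(x)$ for all $B\in\mathcal M$.*

*Proof.* We have $V=U(t\beta)\,C$, where $C$ is given by a Dyson series in the operators $A(-\tau\beta)$, with $\tau$ between $0$ and $t$. For these $\tau$, the point $x+\tau\beta$ lies in $W_R$ by convexity. So $A(-\tau\beta)$ commutes with $\mathcal M(x)$, and the same holds for $C$. $\square$

**Theorem 3.3.** *For every $\rho\in\mathcal K(x)$ there is $\rho'\in\mathcal K(x')$ with the same charge distribution and*

$$S(\rho')\ge S(\rho),\qquad\rho'(H)\le\rho(H).$$

*In particular, $G(x+t\beta,\beta,\alpha)=G(x,\beta,\alpha)$.*

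*Proof.* Let $\mathcal C$ be the convex hull of those states $V\rho V^*$ which have finite energy, where $V$ runs through the unitaries commuting with $Q$. Consider the convex set

$$\mathcal D=\Big\{\big(\sigma(H)+r,\ (\sigma-\omega)|_{\mathcal M'},\ (\sigma-\omega)|_{\mathcal M(x')}\big):\ \sigma\in\mathcal C,\ r\ge0\Big\}.$$

It lies in the direct sum of $\mathbb R$ and the hermitian parts of the preduals of $\mathcal M'$ and $\mathcal M(x')$. We claim that $(\rho(H),0,0)$ is in its norm closure.

Otherwise, the Hahn–Banach theorem provides $\lambda\ge0$ and selfadjoint $A\in\mathcal M'$, $B\in\mathcal M$ with

$$\inf_{\sigma\in\mathcal C}\big[\lambda\,\sigma(H)+(\sigma-\omega)(A)+(\sigma-\omega)(B(x'))\big]>\lambda\,\rho(H). \tag{3.1}$$

Since $H\ge0$, a small increase of $\lambda$ preserves (3.1). After rescaling we may thus assume $\lambda=1$. All states involved are gauge invariant, so we may also average $A$ and $B$ over the gauge group.

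Now put $V=e^{it(H+A)}$ and $\sigma=V\rho V^*$. Then $\sigma(H+A)=\rho(H+A)$, so that $\sigma\in\mathcal C$. As $\rho(A)=\omega(A)$, we get

$$\sigma(H)+(\sigma-\omega)(A)=\rho(H).$$

By Lemma 3.2,

$$\sigma(B(x'))=\rho(B(x))=\omega(B(x)) =\omega(B(x')).$$

These two equations contradict (3.1), which proves the claim.

Hence there are $\sigma_n\in\mathcal C$ with $\limsup\sigma_n(H)\le\rho(H)$ whose restrictions to $\mathcal M'$ and $\mathcal M(x')$ converge to those of $\omega$. By Lemma 3.1, a subsequence converges to a density matrix $\rho'$. It commutes with $Q$ and has the charge distribution of $\rho$. By lower semicontinuity $\rho'(H)\le\rho(H)$, so $\rho'\in\mathcal K(x')$.

It remains to compare the entropies. The sum $\|\sigma\|_{(k)}$ of the $k$ largest eigenvalues is convex, continuous and unitarily invariant. Therefore $\|\rho'\|_{(k)}\le\|\rho\|_{(k)}$ for all $k$. Writing $\lambda_i$ for the eigenvalues of a density matrix $\sigma$, we have

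$$S(\sigma)+1=\int_0^1\sum_i\min(\lambda_i,c)\,\frac{dc}c=\int_0^1\inf_{k\ge0}\big(1-\|\sigma\|_{(k)}+kc\big)\,\frac{dc}c .$$

Thus $S(\rho')\ge S(\rho)$. Exchanging $x$ and $x'$ gives the equality for $G$. $\square$

We single out the properties of the pressure which will be used below.

**Definition 3.4.** A function $p(T,\mu)$ with values in $[0,\infty]$ is *covariantly stable* if

i) $(\beta,\alpha)\mapsto(\beta^0-\beta^1)\,p(T,\mu)$ is convex for $\beta\in V_+$ and all $\alpha$;

ii) $p(\tau T,\tau\mu)\le\tau\,p(T,\mu)$ for $0<\tau\le1$.

**Theorem 3.5.** *For every split wedge algebra and all $x\in W_R$, $\beta\in V_+$,*

$$G(x,\beta,\alpha)=g(\ell,T,\mu),\qquad\ell=T(\beta^0x^1-\beta^1x^0). \tag{3.2}$$

*The pressure (2.2) is covariantly stable.*

*Proof.* By (2.1), conjugation with $\Delta^{it}$ shows $G(\Lambda x,\Lambda\beta,\alpha)=G(x,\beta,\alpha)$ for every boost $\Lambda$. Choose $\Lambda$ with $\Lambda\beta=(1/T,0)$. Then $\Lambda x$ has spatial component $\ell$, and Theorem 3.3 removes its time component. This gives (3.2), and consequently

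$$\limsup_{R\to\infty}R^{-1}G(Rx,\beta,\alpha)=(\beta^0x^1-\beta^1x^0)\,p(T,\mu).$$

For fixed $x$, the function $G$ is a supremum of affine functions of $(\beta,\alpha)$. Upper limits preserve convexity, so the right hand side is convex. Letting $x\to(1,1)$ yields i). Property ii) follows from $g(L,\tau T,\tau\mu)\le g(L,T,\mu)$, a consequence of $P^0\ge0$. $\square$

## 4. Causality of the Equation of State

We now convert convexity in a moving frame into inequalities in the rest frame. For smooth equations of state this is the mechanism of [HL83, GAH22]. We need a version without differentiability.

An *equilibrium state* at a point $(T_0,\mu_0)$ with $p_0=p(T_0,\mu_0)<\infty$ is specified by an entropy density $s_0$ and charge densities $n_0$ such that

$$p(T,\mu)\ge p_0+s_0(T-T_0)+n_0\cdot(\mu-\mu_0)\quad\text{for all }T,\mu. \tag{4.1}$$

Its energy density is $\varepsilon_0=T_0s_0+\mu_0\cdot n_0-p_0$. Where $p$ is differentiable, $s_0$ and $n_0$ are its derivatives. At a first order transition, (4.1) includes all mixtures of the coexisting phases. Two equilibrium states lie on a common *adiabat* if $(s_2,n_2)=\lambda(s_1,n_1)$ for some $\lambda>0$.

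**Lemma 4.1.** *If $p$ is covariantly stable, every equilibrium state satisfies*

$$2p(T,\mu)\ge2r\,(Ts_0+\mu\cdot n_0)-(\varepsilon_0-p_0)-r^2(\varepsilon_0+p_0) \tag{4.2}$$

*for all $T$, $\mu$ and $r>0$.*

*Proof.* Put $u=\beta^0-\beta^1$ and $v=\beta^0+\beta^1$, so that $T=(uv)^{-1/2}$. By (4.1), the convex function $up$ lies above the smooth function

$$\psi=\sqrt{u/v}\,(s_0+\alpha\cdot n_0)-u\,\varepsilon_0,$$

with equality at $u=v=1/T_0$, $\alpha=\mu_0/T_0$. A convex function lies above the tangent plane of any differentiable minorant at a point of contact. Computing this plane gives

$$up\ge s_0+\alpha\cdot n_0-\tfrac u2(\varepsilon_0-p_0)-\tfrac v2(\varepsilon_0+p_0).$$

Now insert $u=1/(rT)$ and $v=r/T$, and multiply by $2rT$. $\square$

**Theorem 4.2.** *Let $p$ be the pressure of a split wedge algebra, or any other covariantly stable function.*

a) *Every equilibrium state satisfies $0\le p\le\varepsilon$.*

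b) *For two equilibrium states on a common adiabat,*

$$(p_2-p_1)^2\le(p_2-p_1)(\varepsilon_2-\varepsilon_1).$$

*In particular, $0\le\dfrac{p_2-p_1}{\varepsilon_2-\varepsilon_1}\le1$ whenever $\varepsilon_1\ne\varepsilon_2$.*

c) *For fixed $\alpha$, the pressure $p(T,\alpha T)$ is a convex function of $T^2$, and $p(T,\alpha T)/T^2$ is non-decreasing.*

*Proof.* a) Let $r\to0$ in (4.2) and take $(T,\mu)=\tau(T_0,\mu_0)$. By ii), $p_0-\varepsilon_0\le2\tau p_0$. Now let $\tau\to0$.

b) Put $w_j=\varepsilon_j+p_j\ge0$ and $\delta=p_2-p_1$. Apply (4.2) to the second state, at the point $(T_1,\mu_1)$. Since $T_1s_2+\mu_1\cdot n_2=\lambda w_1$, we obtain

$$w_2r^2-2\lambda w_1r+(w_2-2\delta)\ge0$$

for $r>0$, and hence for all real $r$. The discriminant of this inequality, and of the one with the two states exchanged, gives

$$\lambda^2w_1^2\le w_2(w_2-2\delta),\qquad\lambda^{-2}w_2^2\le w_1(w_1+2\delta).$$

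If one of the $w_j$ vanishes, both do, and $\delta=0$ by a). Otherwise we multiply the two inequalities and divide by $w_1w_2$. This yields $0\le\delta\,(w_2-w_1-2\delta)$, which is the assertion.

c) Put $h(y)=p(\sqrt y,\alpha\sqrt y)$. Setting $v=1$ in i) shows that $u\,h(1/u)$ is convex, and this is equivalent to the convexity of $h$. Unless $h\equiv\infty$, ii) gives $h(0+)=0$, so that $h(y)/y$ is non-decreasing. $\square$

At $\mu=0$, part c) says that $s/T=2\,dp/d(T^2)$ is non-decreasing. This is the $c$-theorem of [DFKW22], now without a hydrodynamic hypothesis. The bounds cannot be improved in this generality, since the free Dirac field approaches $p=\varepsilon$ at high temperature.

Covariant stability is preserved under positive multiples and pointwise upper limits. This has two further consequences.

**Corollary 4.3.** *Theorem 4.2 also applies to the following functions.*

a) *The zero temperature pressure $p(0,\mu)=\lim_{T\to0}p(T,\mu)$ of a split wedge algebra. In particular, $p(0,\tau\mu)$ is convex in $\tau^2$ for $\tau>0$.*

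b) *The $D$-dimensional pressure $\limsup_{R\to\infty}R^{2-D}p_R$ of a theory which, on each spacetime $\mathbb R^2\times(\mathbb R/R\mathbb Z)^{D-2}$, defines a split wedge algebra with pressure $p_R$.*

*Proof.* For a), each function $p(kT,\mu)$, $k>0$, is covariantly stable: replace $(\beta,\alpha)$ by $(\beta,\alpha)/k$ in i). Now let $k\to0$. Part b) is immediate. $\square$

Statement a) is the form of causality assumed in [KK22]. In b), no uniformity of $d_0$ in $R$ is required.

## 5. The Thermodynamic Limit

The results above hold whether or not (2.2) is a limit, and wherever it is finite. We now show that the usual phase space conditions guarantee both properties.

We will use the following representation. Let $\rho=\sum_i|\xi_i\rangle\langle\xi_i|$, with vectors $\xi_i$ of definite charge, and suppose that $\rho$ agrees with $\omega$ on $\mathcal M$. Then $a_iB\Omega=B\xi_i$, $B\in\mathcal M$, defines operators of definite charge with

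$$a_i\in\mathcal M',\qquad\sum_ia_i^*a_i=1,\qquad a_i\Omega=\xi_i. \tag{5.1}$$

The same construction applies to any other wedge.

### 5.1 Existence of the Limit

For $d\ge d_0$, the algebra $\mathcal M'\vee\mathcal M(d)$ is a tensor product. Let $I(d)$ be the relative entropy of $\omega$ with respect to $\omega\otimes\omega$ on this algebra. It is finite if the map

$$\Xi_d:\mathcal M\to\mathcal H,\qquad B\mapsto\Delta^{1/4}B(d)\Omega,$$

is $q$-nuclear for some $q<1$ [PW21].

**Proposition 5.1.** *If $I=I(d)<\infty$ for some $d\geq d_0$, the limit (2.2) exists, and*

$$p(T,\mu)=T\,\sup_{L>0}\frac{g(L,T,\mu)-I}{L+d}.$$

*Proof.* The function $g$ increases with $L$. By Fekete's lemma, it suffices to show

$$g(L_1+d+L_2)\ge g(L_1)+g(L_2)-I.$$

Take $\rho_k\in\mathcal K(L_k)$, $k=1,2$. We may assume that their entropies are finite, since the inequality is trivial otherwise. Translate them to the intervals $[-L_1,0]$ and $[d,d+L_2]$, and represent them as in (5.1) by $a_i\in\mathcal M'$ and $b_j\in\mathcal M(d)$. The state

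$$\rho=\sum_{i,j}|a_ib_j\Omega\rangle\langle a_ib_j\Omega|$$

agrees with $\rho_1$ on $\mathcal M(d)'$ and with $\rho_2$ on $\mathcal M$. So it is localized in $[-L_1,d+L_2]$. It commutes with $Q$, and $\rho(Q)=\rho_1(Q)+\rho_2(Q)$.

The vector $\sum a_ib_j\Omega\otimes e_i\otimes e_j$ purifies $\rho$. Its reduced state on $\ell^2\otimes\ell^2$ has entropy $S(\rho)$, and the two marginals have entropies $S(\rho_1)$ and $S(\rho_2)$. This reduced state is obtained from $\omega$ by a product of channels acting on $\mathcal M'$ and $\mathcal M(d)$. By monotonicity of the relative entropy, its mutual information is at most $I$. Hence $S(\rho)\ge S(\rho_1)+S(\rho_2)-I$.

For the energy, consider the contractions $A_t=\sum a_i^*a_i((t,0))$ and $B_t=\sum b_j^*b_j((t,0))$. For $|t|<d$, locality gives $\rho(e^{itP^0})=\omega(A_tB_t)$. Moreover,

$$\omega(A_t)=\rho_1(e^{itP^0})=1+it\rho_1(P^0)+o(t),$$

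and similarly for $B_t$. Therefore

$$|\omega((1-A_t)(1-B_t))|\le2\,(1-{\rm Re}\,\omega(A_t))^{1/2}(1-{\rm Re}\,\omega(B_t))^{1/2}=o(t).$$

It follows that $\rho(e^{itP^0})=1+it(\rho_1(P^0)+\rho_2(P^0))+o(t)$. For a non-negative random variable, such an expansion of the characteristic function implies that the mean is finite and equal to the coefficient of $it$ [Pi56]. So the energies add, which completes the proof. $\square$

### 5.2 Finiteness of the Pressure

Put $K=(P^0-\mu\cdot Q)/T$. We call $(T,\mu)$ *extensive* if the maps

$$\Theta_L:\mathcal M\cap\mathcal M(L)'\to\mathcal H,\qquad A\mapsto e^{-K}A\Omega,$$

are defined and nuclear, with $\|\Theta_L\|_1\le e^{cL}$ for some $c>0$ and all $L\ge2d_0$. For $\mu=0$ this is the Buchholz–Wichmann condition [BW86], with the volume dependence of a partition function.

**Proposition 5.2.** *Assume that $P^0\ge m>0$ on $\Omega^\perp$, that $\Xi_{d_0}$ is nuclear, and that $(T,0)$ is extensive for all $T$. If $(T_1,\mu_1)$ is extensive, then $p(T,\lambda\mu_1)<\infty$ for all $T>0$ and $0\le\lambda<1$.*

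*Proof.* *Step 1: clustering.* Let $\delta(d)$ be the norm of $\omega-\omega\otimes\omega$ on $\mathcal M'\vee\mathcal M(d)$. Analytic continuation of (2.1) gives $\Xi_d=e^{-(d-d_0)P^0}\,\Xi_{d_0}$ [Le06, section 2.3]. For $A\in\mathcal M'$ and $B\in\mathcal M$ we have

$$\omega(AB(d))=\langle\Delta^{-1/4}A^*\Omega,\Xi_d(B)\rangle,\qquad\|\Delta^{-1/4}A^*\Omega\|\le\|A\|.$$

Inserting a nuclear decomposition and removing the vacuum component, we find $\delta(d)\le e^{-m(d-d_0)}\|\Xi_{d_0}\|_1$.

*Step 2: approximation by local operators.* Let $\rho\in\mathcal K(L)$, $d\ge d_0$ and $\mathcal B=\mathcal M(-d)'\vee\mathcal M(L+d)$. By (5.1), $\rho=\omega\circ\Phi$, where $\Phi=\sum a_i^*\cdot a_i$ with $a_i\in\mathcal M(L)'$. The map $\Phi$ sends $\mathcal B$ into $\mathcal M(L)'\vee\mathcal M(L+d)$ and commutes with multiplication by $\mathcal M(L+d)$. So on $\mathcal B$, the state $\rho$ is within $\delta(d)$ of the product of the two vacuum marginals. The same holds for $\omega$, hence $\|(\rho-\omega)|_{\mathcal B}\|\le2\delta(d)$.

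Two vectors inducing states at norm distance $\eta$ can be brought within distance $\sqrt\eta$ by a contraction from the commutant [Bu69, Uh76]. We apply this to $\rho^{1/2}$ and $|\Omega\rangle\langle\Omega|$ in the space of Hilbert–Schmidt operators. With an orthonormal basis $e_i$, this yields

$$\xi=\sum_i|c_i\Omega\rangle\langle e_i|,\qquad c_i\in\mathcal B',\qquad\sum_ic_i^*c_i\le1,\qquad\|\rho^{1/2}-\xi\|_2^2\le2\delta(d).$$

Every bounded functional $\varphi$ on $\mathcal B'$ satisfies $\sum_i|\varphi(c_i)|^2\le\|\varphi\|^2$. At an extensive point, a nuclear decomposition of $\Theta_{L+2d}$ therefore gives $\|e^{-K}\xi\|_1\le e^{c(L+2d)}$. For $\tau\ge\tau_0=4c(L+2d_0)$, we fix $d=d(\tau)$ by $c(L+2d)=\tau/4$. The integral $\int_{\tau_0}^\infty\delta(d(\tau))\,d\tau$ is finite and independent of $L$.

*Step 3: the entropy.* Let $\mu=0$, and let $\Pi$ be the spectral projection for $K\le\tau/8$. Then $\|\Pi\xi\|_1\le e^{3\tau/8}$. So $\Pi\xi$ lies within Hilbert–Schmidt distance $e^{-\tau/8}$ of an operator of rank at most $e^\tau$. The decreasing eigenvalues $\lambda_i$ of $\rho$ thus obey

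$$\sum_{i>e^\tau}\lambda_i\le3\big[\rho(1-\Pi)+2\delta(d(\tau))+e^{-\tau/4}\big].$$

Integration over $\tau$ gives $\sum\lambda_i\log i\le\tau_0+24\rho(K)+{\rm const}$. Furthermore, $S(\rho)\le2\sum\lambda_i\log i+\log\sum i^{-2}$. As $T$ was arbitrary, for every $a>0$ there is $c_a$ with

$$S(\rho)\le a\,\rho(P^0)+c_a(L+1). \tag{5.2}$$

*Step 4: the charge.* At $(T_1,\mu_1)$, let $\Pi'$ be the spectral projection for $K<-\tau/2$. Then $\|\Pi'\xi\|_2\le e^{-\tau/4}$, so $\rho(\Pi')\le4\delta(d(\tau))+2e^{-\tau/2}$. Integration gives

$$\mu_1\cdot\rho(Q)\le\rho(P^0)+c'(L+1).$$

Combined with (5.2) for $a=(1-\lambda)/T$, this bounds $g(L,T,\lambda\mu_1)$ by a multiple of $L+1$. $\square$

## 6. Application to the $P(\varphi)_2$ Models

For these models, covariant stability can be proved for the usual periodic pressure without assuming a mass gap or the split property.

Let $\mathscr P$ be a real polynomial bounded from below, and let $m>0$ be the bare mass. Denote by $H_L$ and $P_L$ the Hamiltonian and momentum on a circle of length $L$. We Wick order with respect to the covariance on the plane, and include in $H_L$ the free Casimir energy $\int\frac{dk}{2\pi}\log(1-e^{-L\sqrt{k^2+m^2}})$. Two known facts will be used.

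First, the ground state has zero momentum, and its energy $E(L)$ satisfies the spectrum condition of Heifets and Osipov [HO77] (see also [JR14]),

$$|P_L|\le H_L-E(L). \tag{6.1}$$

Second, $e^{-\tau H_L}$ is of trace class for $\tau>0$, and the Feynman–Kac formula holds (cf. [HK74]; the spatial translation only shifts the periodicity condition):

$${\rm Tr}\,e^{-\tau H_L+iaP_L}=Z_0(\Gamma)\int e^{-\int:\mathscr P(\varphi):}\,d\nu_\Gamma. \tag{6.2}$$

Here $\Gamma$ is the lattice generated by $(0,L)$ and $(\tau,a)$, and $\nu_\Gamma$ is the free field measure on $\mathbb R^2/\Gamma$. By Poisson summation, the free trace is given by

$$\log Z_0(\Gamma)=\frac{\tau L}{8\pi}\sum_{0\ne\gamma\in\Gamma}\int_0^\infty e^{-m^2u-|\gamma|^2/4u}\,\frac{du}{u^2}.$$

So the right hand side of (6.2) depends on $\Gamma$ only up to Euclidean isometry.

**Theorem 6.1.** *For every $\mathscr P$, the function $\tilde p(T)=\lim_{L\to\infty}\frac TL\log{\rm Tr}\,e^{-H_L/T}$ defines a covariantly stable pressure $p=\tilde p-\tilde p(0+)$. Thus all conclusions of Theorem 4.2 hold.*

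*Proof.* Consider a lattice with generators of lengths $L$ and $b$, enclosing the angle $\pi/2-\vartheta$. Either generator can serve as the spatial circle in (6.2). Hence

$${\rm Tr}\,e^{-b(\cos\vartheta\,H_L-i\sin\vartheta\,P_L)}={\rm Tr}\,e^{-L(\cos\vartheta\,H_b-i\sin\vartheta\,P_b)}.$$

For $\vartheta=\vartheta'+i\eta$, the hermitian part of each bracket is $\cos\vartheta'\,(\cosh\eta\,H+\sinh\eta\,P)$. By (6.1), both sides are therefore analytic for $|{\rm Re}\,\vartheta|<\pi/2$, and we may put $\vartheta=i\eta$.

Again by (6.1), the lowest eigenvalue of $\cosh\eta\,H_b+\sinh\eta\,P_b$ is $E(b)\cosh\eta$. With $\beta=b(\cosh\eta,-\sinh\eta)$ and $T=1/b$, we obtain

$$\lim_{L\to\infty}\frac1L\log{\rm Tr}\,e^{-\beta^0H_L+\beta^1P_L}=-E(b)\cosh\eta=\beta^0\,\tilde p(T).$$

The left hand side is convex in $\beta$. Since $T$ is boost invariant, $(\beta^0-\beta^1\tanh\zeta)\,\tilde p(T)$ is convex for all $\zeta$. Letting $\zeta\to\infty$ proves i), which is unaffected by subtracting a constant.

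Finally, $\tilde p$ is convex and non-decreasing in $T$. It is bounded below, because the Fock vacuum gives $E(L)\le cL$ for $L\ge1$. So $p$ is non-negative and convex with $p(0+)=0$, which implies ii). $\square$

Since $\tilde p(1/L)=-E(L)/L$, part c) of Theorem 4.2 shows that the effective central charge $\frac{6L}\pi\,(e_\infty L-E(L))$, with $e_\infty=\lim E(L)/L$, is non-increasing in $L$ at every coupling.

## 7. Conclusion and Outlook

For theories with the split property for wedges, the causality bound is a consequence of locality and the spectrum condition. Locality allows one wall of a container to be moved in time without changing the partition function. The pressure is then a Lorentz scalar, and the convexity of the partition function in a moving frame gives (1.1). The argument does not assert that sound waves exist, and so it applies equally to integrable models.

Several questions remain open. Wedges in four-dimensional Minkowski space are never split, and it would be desirable to avoid the transverse periodicity in Corollary 4.3. A general argument for massless theories is missing. We have also not shown that the variational and periodic pressures agree in interacting models; the causality bound was proved for each of them separately.

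## Appendix A. The Pressure of the Free Dirac Field

**Proposition A.1.** *For the free Dirac field of mass $m>0$, definition (2.2) gives*

$$p=p_F:=T\sum_\pm\int\frac{dk}{2\pi}\log\big(1+e^{-(\sqrt{k^2+m^2}\pm\mu)/T}\big).$$

*Proof.* Let $D$ be the Dirac operator on $L^2(\mathbb R,\mathbb C^2)$, with positive and negative spectral projections $\Pi_\pm$. Put $\kappa=(|D|-\mu\,{\rm sgn}D)/T$ and $h(y)=-y\log y-(1-y)\log(1-y)$. By twisted duality, a gauge invariant state is localized in $[0,L]$ precisely if it agrees with $\omega$ on the fields of each outer half-line.

If $\rho$ has covariance $C$, put $X=C-\Pi_-$ and $\gamma=\Pi_+X\Pi_+-\Pi_-X\Pi_-$. Then $0\le\gamma\le1$ is the density matrix of particles and antiparticles. So $\rho(K)={\rm Tr}\,\kappa\gamma$, and $S(\rho)\le{\rm Tr}\,h(\gamma)$ by subadditivity.

*Upper bound.* Let $\chi$ be the characteristic function of a unit interval at distance $j\ge1$ from $[0,L]$, and $\theta$ that of the outer half-line containing it. For $\rho\in\mathcal K(L)$ we have $\theta X\theta=0$ and $\|X\|\le1$. Hence

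$${\rm Tr}\,\chi\gamma\chi\le2\sum_\pm\|(1-\theta)\Pi_\pm\chi\|_1\le ce^{-mj/2},$$

because the kernels of $\Pi_\pm$ and their derivatives decay exponentially off the diagonal. For the confining potential $W={\rm dist}(\cdot,[-1,L+1])$, it follows that ${\rm Tr}\,W\gamma\le c'$ uniformly in $L$. Maximizing over $\gamma$ gives

$$g\le c'+{\rm Tr}\log(1+e^{-\kappa-W})=Lp_F/T+o(L).$$

The last equality is the standard thermodynamic limit of an ideal Fermi gas in a potential well.

*Lower bound.* Choose smooth real functions with $A^2+B^2=1$, where $B$ is supported in $(0,L)$ and equals $1$ on $[1,L-1]$. The profiles at the two ends are kept fixed as $L$ grows. Let $\rho$ be the quasifree state with covariance

$$C=A\Pi_-A+BC_TB,\qquad C_T=(1+e^{(D-\mu)/T})^{-1}.$$

It agrees with the vacuum outside $[0,L]$. Operator concavity of $h$ gives $S(\rho)={\rm Tr}\,h(C)\ge{\rm Tr}\,Bh(C_T)B$.

The terms $\Pi_\pm F\Pi_\mp F\Pi_\pm$ with $F=A,B$ contribute $O(1)$ to ${\rm Tr}\,|D|\gamma$. This follows from

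$$\|\Pi_+(k)\Pi_-(k')\|\le c\,|k-k'|\,\frac{1+|k-k'|^2}{1+k^2}.$$

The remaining terms are of trace class as well, so $\rho$ is normal and lies in $\mathcal K(L)$. Moreover,

$$\rho(K)=T^{-1}\,{\rm Tr}\,B(D-\mu)B\,(C_T-\Pi_-)+O(1).$$

Since $B(D-\mu)B=\frac12\{B^2,D-\mu\}$, both traces factorize into $\int B^2$ and a momentum integral. We obtain $S(\rho)-\rho(K)\ge(p_F/T)\int B^2-O(1)$, which completes the proof. $\square$
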